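# Smooth Mordell–Weil groups without a section and in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morariu computed the smooth Mordell–Weil group and its narrow subgroup for relatively minimal elliptic surfaces with a section and a singular fibre. We compute both groups for every relatively minimal genus one fibration of a compact complex surface, allowing multiple fibres. When the Euler characteristic is positive, the map to the mapping class group is injective outside an explicit exceptional family. Its kernel always has order at most 3, and orders 2 and 3 occur. In arbitrary dimension we compute the narrow group, classify smooth sections up to isotopy, and determine which are isotopic to holomorphic sections.

## 1. Introduction

A *genus one fibration* is a proper surjective holomorphic map $\pi\colon X\to B$ of connected complex manifolds whose fibres $X_b$ are connected curves and whose smooth fibres have genus one. A *component* is an irreducible component of a fibre. We call $\pi$ *minimal* if $K_X\cdot C=0$ for every component $C$. For surfaces this is the usual relative minimality. Cohomology is integral unless stated otherwise, $F$ is the fibre class, and $f_*=(f^{-1})^*$.

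Let $\mathrm{Trans}(\pi)\subset \mathrm{Diff}(X)$ be the group of *translations*: diffeomorphisms acting by a translation on each smooth fibre. Let $\mathrm{Trans}_0(\pi)$ be the subgroup preserving every component. The smooth Mordell–Weil group and its narrow version are
$$\mathrm{MW}(\pi)=\pi_0\mathrm{Trans}(\pi),\qquad \mathrm{MW}_0(\pi)=\pi_0\mathrm{Trans}_0(\pi).$$

### Previous results

Farb and Looijenga [FL] introduced $\mathrm{MW}(\pi)$. They proved $\mathrm{MW}(\pi)\cong F^\perp/\mathbb ZF$ for simply connected elliptic surfaces with primitive fibre class and only nodal singular fibres.

Morariu treated minimal fibrations of surfaces $M$ that have a smooth section and at least one singular fibre. Let $\mathrm{Triv}\subset H^2(M)$ be spanned by the section and the components.

- The main theorem of [M1] is $\mathrm{MW}_0(\pi)\cong \mathrm{Triv}^\perp$.
- The sequel [M2] proves $\mathrm{MW}(\pi)\cong H^2(M)/\mathrm{Triv}$ and deduces that $\mathrm{MW}(\pi)$ injects into $\pi_0\mathrm{Diff}(M)$. Given a holomorphic section, it also shows that torsion classes are holomorphic, and that all classes are holomorphic exactly when $M$ is rational.

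To my knowledge these are the strongest results available. They exclude multiple fibres and concern only surfaces.

### Surfaces

Let $\pi\colon M\to B$ be a minimal genus one fibration of a compact surface. Put $F^\perp=\{x\in H^2(M):x\cdot F=0\}$, and let $V\subset F^\perp$ be spanned by the Poincaré duals of all components. Let $m_b$ be the multiplicity of the fibre $M_b$, and put
$$\Phi_b=\{x\in H^2(M_b):x\cdot F=0\}/V_b,$$
where $V_b$ is the image of $V$. A class $c\in F^\perp/V$ restricts to a class $c_b\in\Phi_b$.

**Theorem A.** *Let $\pi\colon M\to B$ be any minimal genus one fibration of a compact complex surface.*

1. *There is a canonical isomorphism $c\colon \mathrm{MW}(\pi)\to F^\perp/V$. It satisfies $f_*x-x\equiv (x\cdot F)\,c(f) \pmod V$ for all $x\in H^2(M)$.*
2. *It identifies $\mathrm{MW}_0(\pi)$ with $\{c: m_bc_b=0\text{ for all }b\}$.*
3. *Every torsion class contains a biholomorphic translation of finite order.*
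4. *The rank is $4g-4+2a+\mu+2r$. Here $g$ is the genus of $B$, $a$ counts additive fibres, $\mu$ counts fibres of type ${}_mI_n$ with $m,n\ge1$, and $r$ is the rank of the monodromy invariants in the first homology of a smooth fibre.*

No section, singular fibre or Kähler metric is assumed. So the theorem covers, for example, Enriques, Dolgachev, Halphen and Kodaira surfaces.

If a smooth section $\sigma_0$ exists, then all $m_b=1$ and $H^2(M)=\mathbb Z[\sigma_0]\oplus F^\perp$. Part (1) becomes the isomorphism of [M2]. Part (2) gives $\mathrm{MW}_0(\pi)\cong V^\perp/\mathbb ZF\cong\mathrm{Triv}^\perp$, the theorem of [M1].

Now suppose the Euler characteristic is $\chi(M)=12d>0$. Call $c\in\mathrm{MW}(\pi)$ *exceptional* if the following hold for $(p,n)=(2,8d)$ or $(3,9d)$:

- $B\cong\mathbb P^1$ and some fibre $M_b$ has type ${}_mI_n$;
- there is at most one other multiple fibre, of multiplicity $m'$ (put $m'=1$ if there is none), and $p$ divides $m/\gcd(m,m')$;
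- $c$ has order $p$ and $c_b\neq0$.

**Theorem B.** *In the setting of Theorem A, suppose $\chi(M)=12d>0$.*

1. *The classes in $\mathrm{MW}(\pi)$ that are homotopic to $\mathrm{id}_M$ form a group of order at most $3$, whose nonzero elements are exceptional. In particular, $\mathrm{MW}(\pi)\to\pi_0\mathrm{Diff}(M)$ is injective if there is no exceptional class.*
2. *If $M$ is simply connected, every exceptional class is topologically isotopic to the identity. Such classes occur for every $d\geq1$ and both values of $p$.*
3. *There are rational surfaces $M$ for which the kernel of $\mathrm{MW}(\pi)\to\pi_0\mathrm{Diff}(M)$ has order $2$, and others for which it has order $3$.*

Catanese, Liu and Schütt [CLS] used multiple fibres to construct arbitrarily large finite groups of translations acting trivially on rational cohomology. The bound in (1) therefore cannot be read off from that action.

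### All dimensions

Isotopies of sections are always through smooth sections. We write $[\sigma]\in H^2(X)$ for the class dual to $\sigma(B)$.

**Theorem C.** *Let $\pi\colon X\to B$ be a minimal genus one fibration of a compact complex manifold of any dimension.*

1. *The map $\sigma\mapsto[\sigma]$ is a bijection from the set of isotopy classes of smooth sections onto*
$$\{x\in H^2(X): x\cdot F=1,\ x\cdot C\ge0\text{ for all components }C\}\,/\,\pi^*H^2(B).$$
*In particular, a smooth section exists if and only if this set is nonempty.*
2. *If $\sigma_0$ is a smooth section, then*
$$\mathrm{MW}_0(\pi)\cong\{x\in H^2(X):\sigma_0^*x=0,\ x\cdot C=0\text{ for all components }C\}.$$
*Moreover $\mathrm{MW}(\pi)$ acts faithfully on $H^2(X)$, so it injects into $\pi_0\mathrm{Diff}(X)$.*

For surfaces, the group in (2) is exactly $\mathrm{Triv}^\perp$.

**Theorem D.** *Let $\pi$ be as in Theorem C, and suppose it has a smooth section.*

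1. *A smooth section $\sigma$ is isotopic to a holomorphic section if and only if $[\sigma]$ is the Chern class of a holomorphic line bundle.*
2. *If $X$ and $B$ are Kähler, then all smooth sections are isotopic to holomorphic sections if and only if $h^{2,0}(X)=h^{2,0}(B)$.*
3. *If $H^1(X,\mathcal O)=H^2(X,\mathcal O)=0$, then every isotopy class of sections, and every class in $\mathrm{MW}(\pi)$, has exactly one holomorphic representative.*

Part (3) applies to strict Calabi–Yau manifolds of dimension at least 3.

**Methods and credit.** The smooth exponential sequence comes from [FL]. Deleting the singular fibres and locating an obstruction in $H_1(M_b)$ is the strategy of [M2], which also proves Lemma 5 below for surfaces with a section. The main additional tool is a regularity statement for logarithms of translations (Proposition 3). It needs no group structure on singular fibres and, in higher dimensions, no classification of them.

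We use standard facts on fibred surfaces from [BHPV, Chapters III and V]. One is Kodaira's classification: multiple fibres have type ${}_mI_n$, with the monodromy of $I_n$, and every fibre $M_b$ has a component of multiplicity exactly $m_b$. Another is Zariski's lemma: the intersection form on the components of a fibre is negative semidefinite, with radical rationally spanned by the fibre.

## 2. Logarithms of translations

Throughout this section $\pi\colon X\to B$ is minimal and $k=\dim B$. Each fibre defines a cycle $\sum m_CC$ of class $F$. A component has $m_C=1$ exactly when it contains a noncritical point of $\pi$. Call a fibre *ordinary* if it has such a component. Equivalently, $\pi$ has a local holomorphic section there.

Fix a proper analytic subset $D\subset B$ containing the critical values. For open $U\subset B$ write $U^\circ=U\setminus D$ and $X_U=\pi^{-1}(U)$, and put $X^\circ=X_{B^\circ}$.

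Over $B^\circ$, let $\mathfrak g$ be the holomorphic line bundle of translation-invariant vector fields on the fibres. Let $\Lambda\subset\mathfrak g$ be the local system of period lattices, so that $\Lambda_b=H_1(X_b)$. Translations over an open set $W\subset B^\circ$ are the smooth sections of $\mathfrak g/\Lambda$. The sheaf of smooth sections of $\mathfrak g$ is fine, so there is an exact sequence
$$0\to H^0(W,\Lambda)\to C^\infty(W,\mathfrak g)\xrightarrow{\exp}C^\infty(W,\mathfrak g/\Lambda)\xrightarrow{\mathrm{cl}}H^1(W,\Lambda)\to0. \tag{2.1}$$

A section $v\in C^\infty(U^\circ,\mathfrak g)$ is a vector field on $X_{U^\circ}$. Call it *regular on $U$* if it extends to a smooth vector field on $X_U$. Regularity is local on $U$, and regular fields form a $C^\infty(U)$-module. The extension is killed by $d\pi$, so it is complete because $\pi$ is proper. Its time-one flow $\exp(v)$ is a translation of $X_U$. This translation is isotopic to the identity on each fibre, so it preserves every component.

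**Lemma 1.** *Suppose all fibres are ordinary. Let $A$ be a divisor on $X$ whose support does not dominate $B$, with $A\cdot C=0$ for all components $C$. Then $A$ is the pullback of a divisor on $B$.*

*Proof.* Since the fibres are curves, each prime divisor occurring in $A$ maps onto a prime divisor of $B$. Fix such a divisor $Z$. Write $\pi^*Z=\sum\nu_iE_i$, and let $a_i$ be the coefficient of $E_i$ in $A$.

Near a general point of $Z$, choose coordinates $(t_1,t')$ with $Z=\{t_1=0\}$. We may assume that this neighbourhood meets $\pi(\operatorname{supp}A)$ only in $Z$, and that each $E_i\cap E_j$ with $i\ne j$ has finite fibres over it. By Sard's theorem, the preimage $S$ of a general disc $\{t'=\mathrm{const}\}$ is a smooth surface.

The fibre of $S$ over $t_1=0$ is $\sum\nu_iE_i|_S$. The divisors $E_i|_S$ are nonzero and have no common components. Zariski's lemma applied to $A|_S$ gives $a_i=a\nu_i$ for a single $a\in\mathbb Q$. Since the fibre is ordinary, some $\nu_i$ equals $1$. Hence $a\in\mathbb Z$. ∎

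Call a coordinate ball $U\subset B$ *good* if $\pi$ has a holomorphic section over it. Let $U$ be good. The coherent sheaf $\pi_*K_X$ has generic rank one, so $X_U$ carries a nonzero holomorphic $(k+1)$-form. Its divisor does not dominate $U$, because $K_X$ is trivial on smooth fibres. By minimality and Lemma 1, this divisor is pulled back from $U$, where all divisors are principal. After dividing by a function, we obtain a nowhere vanishing holomorphic $(k+1)$-form $\Omega$ on $X_U$.

Define a holomorphic vector field $\xi$ on $X_U$ by
$$\iota_\xi\Omega=\pi^*(dt_1\wedge\dots\wedge dt_k).$$
It is tangent to the fibres and vanishes exactly at the critical points of $\pi$. In particular it trivializes $\mathfrak g$ over $U^\circ$. For $t\in U^\circ$, let $\omega_t$ be the holomorphic 1-form on $X_t$ with $\omega_t(\xi)=1$.

**Lemma 2.** *Let $U$ be good.*

1. *Every $\lambda\in H^0(U^\circ,\Lambda)$ is regular on $U$.*
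2. *If smooth sections $\sigma,\sigma'$ meet the same component of $X_b$, where $b\in U$, then $\sigma'=\exp(w)\sigma$ near $b$ for a regular field $w$.*

*Proof.* (1) Since $U^\circ$ is connected, we may assume $\lambda$ is primitive. Write $\lambda=h\xi$ with $h$ holomorphic on $U^\circ$. Locally complete $\lambda$ to a basis $(\lambda,\tau\lambda)$ of $\Lambda$ with $\operatorname{Im}\tau>0$.

The function $\tau$ is well defined modulo $\mathbb Z$. Thus $q=e^{2\pi i\tau}$ is holomorphic on $U^\circ$, with $|q|<1$. It extends to $U$ by Riemann's theorem, and $|q|<1$ persists by the maximum principle. Hence $\operatorname{Im}\tau$ has a positive lower bound on $Q\cap U^\circ$ for each compact $Q\subset U$.

The area of $X_t$ is
$$\tfrac i2\int_{X_t}\omega_t\wedge\bar\omega_t=|h(t)|^2\operatorname{Im}\tau(t).$$
By Fubini's theorem, its integral over $Q$ is a constant multiple of $\int_{\pi^{-1}(Q)}\Omega\wedge\bar\Omega$, which is finite. So $h$ is locally square integrable on $U$. It therefore extends holomorphically across the analytic set $D$.

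(2) The noncritical points of the component form a connected Riemann surface on which $\xi$ has no zeros. The complex flow of $\xi$ is transitive there, so $\sigma'(b)=\exp(z_0\xi)\sigma(b)$ for some $z_0\in\mathbb C$. The map
$$U\times\mathbb C\to X_U,\qquad (t,z)\mapsto\exp(z\xi)\sigma(t),$$
is a local diffeomorphism over $U$. Inverting it near $(b,z_0)$ gives $\sigma'(t)=\exp(z(t)\xi)\sigma(t)$ with $z$ smooth. ∎

**Proposition 3.** *Assume that $\dim X=2$ or that all fibres are ordinary. Let $W\subset B$ be open, let $f$ be a translation of $X_W$, and let $v\in C^\infty(W^\circ,\mathfrak g)$.*

1. *Each $b\in W$ has a neighbourhood $U$ such that $\mathrm{cl}(f)|_{U^\circ}$ is torsion.*
2. *If $f=\exp(v)$ over $W^\circ$, then $v$ is regular on $W$.*
3. *Suppose smooth sections $\sigma,\sigma'$ over $W$ meet the same component of each fibre. If $\sigma'=\exp(v)\sigma$ over $W^\circ$, then $v$ is regular on $W$.*

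*Proof.* First suppose $X_b$ is ordinary, and choose a local section $s$. A power $f^N$ preserves each of the finitely many components of $X_b$. By Lemma 2(2), $f^Ns=\exp(w)s$ on a good ball $U\ni b$, with $w$ regular. Translations that agree on a section are equal, so $f^N=\exp(w)$. This proves (1).

In (2), $Nv-w$ is a section of $\Lambda$ over $U^\circ$. It is regular by Lemma 2(1), so $v$ is regular. The same argument with $N=1$ proves (3), where all fibres over $W$ are automatically ordinary.

It remains to prove (1) and (2) at a fibre of multiplicity $m>1$ of a surface. Take a small disc $U$ around $b$, make the base change $t=z^m$, and normalize. This gives a fibration $\tilde X\to\tilde U$ and an unramified cyclic cover $\tilde X\to X_U$ [BHPV, III.9]. The new fibration is minimal and its fibres are ordinary.

Away from the central fibre, $f$ lifts to the translation $(x,z)\mapsto(f(x),z)$. This lift extends to a diffeomorphism of $\tilde X$. Indeed, a small ball in $\tilde X$ stays connected when the central fibre is removed, so the lift maps it into a single sheet of the cover. The same applies to $f^{-1}$.

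Now apply the ordinary case to this lift. Statement (1) descends by the transfer for $\tilde U^\circ\to U^\circ$. Statement (2) descends because $\tilde X\to X_U$ is a surjective local diffeomorphism. ∎

**Corollary 4.** *Under the same hypothesis, let $X$ be compact. The identity path component of $\mathrm{Trans}(\pi)$ is $\{\exp(v):v\text{ regular on }B\}$, and*
$$\mathrm{MW}_0(\pi)\subset\mathrm{MW}(\pi)\overset{\mathrm{cl}}{\hookrightarrow}H^1(B^\circ,\Lambda).$$

*Proof.* The class $\mathrm{cl}(f)$ is constant along paths of translations. If it vanishes, then $f=\exp(v)$ over $B^\circ$, and $v$ is regular by Proposition 3. The path $\exp(uv)$, $0\le u\le1$, joins the identity to $f$ inside $\mathrm{Trans}_0(\pi)$. ∎

For connected open $W\subset B^\circ$, the intersection form on the fibres identifies $R^1\pi_*\mathbb Z$ with $\Lambda$. The Leray spectral sequence then gives a homomorphism
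$$\ell\colon\{y\in H^2(X_W):y\cdot F=0\}\to H^1(W,\Lambda),\qquad \ker\ell=\pi^*H^2(W).$$
It is an isomorphism if $W$ is homotopy equivalent to a graph.

**Lemma 5.** *With a suitable universal choice of sign for $\ell$, every translation $f$ of $X_W$ and every $x\in H^2(X_W)$ satisfy*
$$\ell(f_*x-x)=(x\cdot F)\,\mathrm{cl}(f).$$

*Proof.* Choose a bouquet of circles $\Gamma\to W$ that is surjective on fundamental groups. Pullback is injective on $H^1(\,\cdot\,,\Lambda)$, so we may work over $\Gamma$. After a homotopy through continuous translations, $f$ is the identity on the fibre $T$ over the vertex.

Over an edge $e$, trivialize the bundle and write $f(u,y)=(u,y+a_e(u))$. Here $a_e$ is a loop in the translation group, with class $\lambda_e\in H_1(T)$. The cocycle $e\mapsto\lambda_e$ represents $\mathrm{cl}(f)$.

The class $f^*x-x$ lifts to $H^2(X_\Gamma,T)=\prod_eH^1(T)$, and this lift is a cocycle representing its Leray class. For a loop $\gamma$ in $T$, its value on $e\times\gamma$ is
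$$\langle x,\ f(e\times\gamma)-e\times\gamma\rangle.$$
The cycle on the right is homologous to the torus $(u,u')\mapsto a_e(u)+\gamma(u')$ in $T$, whose class is $(\lambda_e\cdot\gamma)F$. This proves the formula for $f^*$ up to a universal sign. Replace $f$ by $f^{-1}$. ∎

## 3. Proof of Theorem A

Take $D$ finite and nonempty. For $b\in D$ choose disjoint small discs $U_b$. Put $N_b=\pi^{-1}(U_b)$, which deformation retracts to $M_b$. Define
$$\mathcal P=\{\alpha\in H^1(B^\circ,\Lambda):\alpha|_{U_b^\circ}\text{ is torsion for all }b\in D\}.$$
We identify both $\mathrm{MW}(\pi)$ and $F^\perp/V$ with $\mathcal P$.

**Step 1: torsion translations extend.** By the sequence $0\to\Lambda\to\Lambda_{\mathbb Q}\to\Lambda_{\mathbb Q}/\Lambda\to0$, every torsion class in $H^1(W,\Lambda)$ equals $\mathrm{cl}(P)$ for some $P\in H^0(W,\Lambda_{\mathbb Q}/\Lambda)$. For connected $W$, translation by $P$ is a biholomorphism $\tau_P$ of finite order. We claim that for $W=U_b^\circ$ it extends to $N_b$.

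If $M_b$ is not multiple, then $N_b$ is the minimal resolution of a Weierstrass model with holomorphic coefficients. For $P\ne0$, the coordinates of $P$ are holomorphic on $U_b^\circ$. By the division polynomials they are algebraic over the meromorphic functions on $U_b$, so they are meromorphic at $b$. The addition formulas now show that $\tau_P$ is bimeromorphic on $N_b$. It is biholomorphic by uniqueness of relatively minimal models [BHPV, III.8].

If $M_b$ is multiple, apply this argument on the unramified cover used in Proposition 3. The extension commutes with the deck group, since it does so on a dense set. Hence it descends.

**Step 2: $\mathrm{cl}\colon\mathrm{MW}(\pi)\to\mathcal P$ is an isomorphism.** By Corollary 4 and Proposition 3(1), $\mathrm{cl}$ is injective with image in $\mathcal P$.

Given $\alpha\in\mathcal P$, use (2.1) to choose a translation $f$ over $B^\circ$ with class $\alpha$. Over $U_b^\circ$ we can write $f=\exp(v_b)\tau_{P_b}$ with $P_b$ torsion. Choose cutoff functions $\rho_b$, supported in $U_b$ and equal to $1$ near $b$. The translation
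$$\exp\Big(-\sum_b\rho_bv_b\Big)\,f$$
has class $\alpha$ and equals $\tau_{P_b}$ near $b$. By Step 1 it extends to a diffeomorphism of $M$.

**Step 3: $\ell$ induces an isomorphism $F^\perp/V\to\mathcal P$.** Duality turns the sequence of the pair $(M,M^\circ)$ into
$$\bigoplus_{b\in D}H_2(M_b)\to H^2(M)\to H^2(M^\circ)\to\bigoplus_{b\in D}H_1(M_b).$$
The first map has image $V$. Both $B^\circ$ and $U_b^\circ$ are homotopy equivalent to graphs, so $\ell$ is an isomorphism over each. Thus $F^\perp/V$ is identified with the classes in $H^1(B^\circ,\Lambda)$ killed by all the local boundary maps
$$\partial_b\colon H^1(U_b^\circ,\Lambda)\to H_1(M_b).$$

The same sequence for $N_b$ shows that $\ker\partial_b\cong\Phi_b$. Suppose $M_b$ has $n_b$ components. Then $H^2(M_b)\cong\mathbb Z^{n_b}$, and the classes with $x\cdot F=0$ have rank $n_b-1$. By Zariski's lemma $V_b$ also has rank $n_b-1$, so $\Phi_b$ is finite. On the other hand, the first homology of a compact complex curve is torsion-free, so $\partial_b$ kills all torsion. Therefore
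$$\Phi_b\cong\ker\partial_b=H^1(U_b^\circ,\Lambda)_{\rm tors}. \tag{3.1}$$
This completes Step 3.

Set $c=\ell^{-1}\circ\mathrm{cl}$. This is unchanged by enlarging $D$, and Lemma 5 gives the formula in (1). Under (3.1), $c(f)_b$ is $\mathrm{cl}(f)|_{U_b^\circ}$. Step 1 with $W=B^\circ$ proves (3).

**Step 4: the narrow subgroup.** For a translation $f$ with class $c$, we show that the following are equivalent:

- (i) $f$ preserves all components of $M_b$;
- (ii) $f$ preserves some component of $M_b$ of multiplicity $m_b$;
- (iii) $m_bc_b=0$.

Kodaira's classification gives (i)⇒(ii). Let $(e_C)$ be the basis of $H^2(N_b)$ dual to the components. Since $f$ fixes $F=\sum m_CC\in H_2(N_b)$, it permutes the components preserving their orientations. So $f_*e_C=e_{f(C)}$, and Lemma 5 gives
$$e_{f(C)}-e_C=m_Cc_b\quad\text{in }\Phi_b. \tag{3.2}$$
This proves (ii)⇒(iii).

Assume (iii). If $m_b=1$, then $f=\exp(v)$ over $U_b^\circ$, and $v$ is regular by Proposition 3. So (i) holds.

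If $m_b>1$, the fibre has type ${}_mI_n$, and we may assume $n\ge2$. Number its components cyclically. The group $V_b$ is generated by the elements $e_{C_{i-1}}-2e_{C_i}+e_{C_{i+1}}$. Hence it is killed by the homomorphism $H^2(N_b)\to\mathbb Z/n$ sending $e_{C_i}$ to $i$. Equation (3.2) now forces $f(C_i)=C_i$ for all $i$. This proves (2).

**Step 5: the rank.** Let $j\colon B^\circ\to B$ be the inclusion. The Leray sequence of $j$ gives $\mathcal P\otimes\mathbb Q=H^1(B,j_*\Lambda_{\mathbb Q})$.

The stalk of $j_*\Lambda_{\mathbb Q}$ has dimension $0$ at additive fibres, $1$ at fibres ${}_mI_n$ with $n\ge1$, and $2$ elsewhere. Its Euler characteristic is therefore $2(2-2g)-2a-\mu$. Its $H^0$ has dimension $r$. So does $H^2=H^2_c(B^\circ,\Lambda_{\mathbb Q})$, by Poincaré duality and self-duality of $\Lambda$. This proves (4). ∎

**Remark.** Minimality cannot be dropped. Blow up $\mathbb P^1\times E$ at one point over each of $b_1\ne b_2$. Then $F^\perp/V=0$. A translation is given off these fibres by a map $s$ to $E$. It fixes both nodes, so $s$ extends continuously with $s(b_1)=s(b_2)=0$. Restricting $s$ to a path from $b_1$ to $b_2$ defines a homomorphism $\mathrm{MW}(\pi)\to H_1(E)$. Smooth maps $s$ vanishing near both points show that it is onto.

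## 4. Proof of Theorem B

We use three classical facts about minimal fibrations with $\chi(M)=12d>0$.

**(F1)** The group $\pi_1(M)$ is the orbifold fundamental group of $B$ with cone orders $m_b$ [FM, Chapter II]. Hence $b_1(M)=2g$, and $M$ is Kähler because $b_1$ is even [Mi]. Also $\chi(\mathcal O_M)=d$.

**(F2)** There is a finite Galois cover of $B$ with ramification index exactly $m_b$ over every $b$, except possibly when $B=\mathbb P^1$ and there are at most two multiple fibres [Sc, §2].

**(F3)** The Jacobian fibration $J\to B$ has a holomorphic section, restricts to $\mathfrak g/\Lambda$ over $B^\circ$, and has the fibre types of $M$ with multiplicities removed [FM, Chapter I]. For a nonzero torsion section $P$ of $J$, Shioda's height formula [SS, Chapter 6] reads
$$\sum_b\mathrm{contr}_b(P)=2d. \tag{4.1}$$
The term $\mathrm{contr}_b(P)$ is zero if $P$ meets the identity component, and positive otherwise. It equals $i(n-i)/n$ if $P$ meets component $i$ of a fibre $I_n$, where $0\le i<n$. The map $P\mapsto i\in\mathbb Z/n$ is a homomorphism.

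By Step 1 of §3, every torsion class $c$ is represented by $\tau_P$ for a torsion section $P$ of $J$. By (3.1) and Step 4 applied to $J$, we have $c_b=0$ exactly when $P$ meets the identity component of $J_b$. In particular, (4.1) shows that *a nonzero torsion class has $c_b\ne0$ for some $b$.*

### Proof of (1)

Let $\mathcal K\subset\mathrm{MW}(\pi)$ consist of the classes homotopic to the identity. Since $M$ is Kähler, some $x\in H^2(M)$ has $x\cdot F\neq0$. By Theorem A(1), $\mathcal K$ is finite.

**Claim.** *Let $c\in\mathcal K$. Let $B'\to B$ be a finite Galois cover whose ramification indices $e_b$ divide $m_b$. Then the order of $c_b$ divides $m_b/e_b$ for every $b$.*

The normalization $M'$ of $M\times_BB'$ is an unramified Galois cover of $M$. Its fibration over $B'$ is minimal, with multiplicities $m_b/e_b$, and $\chi(M')>0$.

Represent $c$ by $\tau_P$. Translation $\tau'$ by the pullback of $P$ is a lift of $\tau_P$ to $M'$. Lifting a homotopy from $\mathrm{id}_M$ to $\tau_P$ shows that $\gamma\tau'$ is homotopic to $\mathrm{id}_{M'}$ for some deck transformation $\gamma$.

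The automorphism $\tau'$ fixes all holomorphic forms on $M'$. Indeed, the 1-forms come from $B'$ by (F1). Near a smooth fibre the 2-forms are $\varphi(t)\,dt\wedge dz$, and these are invariant under $z\mapsto z+s(t)$.

By the Hodge decomposition, $\gamma$ therefore acts trivially on all $H^i(M',\mathcal O)$. Its holomorphic Lefschetz number is $\chi(\mathcal O_{M'})>0$, so it has a fixed point [AB]. Thus $\gamma=1$, and $\tau'$ is homotopic to the identity.

Distinct components $C,C'$ of a fibre have distinct homology classes, since $C^2<0\le C\cdot C'$. So $\tau'$ preserves all components. By Theorem A(2), its local class at a point over $b$ is killed by $m_b/e_b$.

This local class has the same order as $c_b$. That is clear if $e_b=1$. Otherwise the monodromy is $T=\left(\begin{smallmatrix}1&n\\0&1\end{smallmatrix}\right)$. Represent $P$ by $y=(y_1,y_2)\in\mathbb Q^2$. Up to sign, $c_b$ is the class of $(T-1)y=(ny_2,0)$ in $\mathbb Z^2/(T-1)\mathbb Z^2$. For $n=0$ it vanishes. For $n>0$ its order is the order of $y_2$ in $\mathbb Q/\mathbb Z$. Replacing $T$ by $T^{e_b}$ changes neither answer. This proves the Claim.

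Suppose $\mathcal K\ne0$. By the Claim there is no cover with $e_b=m_b$ for all $b$. By (F2), $B=\mathbb P^1$ and the multiple fibres lie over at most two points $b_1,b_2$, with multiplicities $m_1,m_2\geq 1$.

Apply the Claim to the cyclic cover of degree $e=\gcd(m_1,m_2)$ branched at these points. For $c\in\mathcal K$, the class $c_b$ vanishes away from $b_1,b_2$, and the order of $c_{b_i}$ divides $m_i/e$. The integers $m_1/e$ and $m_2/e$ are coprime.

Let $c\in\mathcal K$ have prime power order $N>1$. Then $c$ is locally nonzero at exactly one point $b$. Every nonzero multiple of $c$ must be nonzero at $b$, so $c_b$ has order $N$, and $N\mid m_b/e$. The fibre $M_b$ has type ${}_mI_n$. The nonzero multiples of $c$ are represented by sections of $J$ meeting the components $jn/N$. So (4.1) gives
$$2d=\frac{n\,j(N-j)}{N^2}\qquad\text{for every }j=1,\dots,N-1.$$
Comparing $j=1$ and $j=2$ rules out $N\ge4$. Hence $(N,n)=(2,8d)$ or $(3,9d)$, and $c$ is exceptional.

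The Euler characteristics of the fibres are nonnegative and sum to $12d$. So at most one fibre has type ${}_mI_n$ with $n\ge8d$. Thus $b$ and the prime $N$ do not depend on $c$. It follows that $\mathcal K$ has exponent $N$ and embeds in $\Phi_b\cong\mathbb Z/n$. Therefore $|\mathcal K|=N\le3$.

### Proof of (2)

Let $c$ be exceptional, represented by $\tau=\tau_P$. Its contribution to (4.1) at the distinguished fibre is already $2d$, so all its other local classes vanish. Since $p\mid m$, Theorem A(2) shows that $\tau_*$ fixes $V$ pointwise.

Since $c$ is torsion, Theorem A(1) shows that $\tau_*-1$ maps $H^2(M;\mathbb Q)$ into $V\otimes\mathbb Q$. Thus $(\tau_*-1)^2=0$. As $\tau$ has finite order, $\tau_*=1$ on rational cohomology.

If $M$ is simply connected, $H^2(M)$ is torsion-free, so $\tau_*=1$ integrally. An orientation-preserving homeomorphism of a closed simply connected 4-manifold that acts trivially on $H_2$ is topologically isotopic to the identity [Q, GGHKP]. This proves the first assertion.

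For existence, take the minimal elliptic surfaces over $\mathbb P^1$ defined below, with $P=(0,0)$.

| Equation | Discriminant | Singular fibres | Order $p$ of $P$ |
|---|---|---|---|
| $y^2=x(x^2+t^{2d}x+1)$ | $16(t^{4d}-4)$ | $4d$ of type $I_1$, and $I_{8d}$ at $\infty$ | 2 |
| $y^2+t^dxy+y=x^3$ | $t^{3d}-27$ | $3d$ of type $I_1$, and $I_{9d}$ at $\infty$ | 3 |

By (4.1), $P$ meets a nonidentity component at $\infty$. Perform a logarithmic transformation of multiplicity $p$ there. This replaces $I_n$ by ${}_pI_n$ and leaves the fibration over $\mathbb C$ unchanged [BHPV, V.13; FM, Chapter I]. This way of making torsion translations cohomologically trivial is used in [CLS]. The resulting surface $M$ is simply connected by (F1), and the class of $\tau_P$ is exceptional.

### Proof of (3)

Take $d=1$ in these examples, and write the multiple fibre as $pF'$. The canonical bundle formula gives $K_M=-F+(p-1)F'=-F'$. So the Kähler surface $M$ has irregularity zero and all plurigenera zero. It is projective, and rational by Castelnuovo's criterion.

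We show that $\tau=\tau_P$ is smoothly isotopic to the identity. Compare the treatment of rational surfaces by Catanese and Liu [CL]. Since $\tau$ acts trivially on cohomology, it preserves every $(-1)$-curve. Inductively, it descends through a sequence of $j$ blow-downs to a cohomologically trivial automorphism $\bar\tau$ of a minimal rational surface $Y$. Such an automorphism lies in the connected group $\mathrm{Aut}^0(Y)$.

Put $S_0=\mathrm{pt}$ and $S_1=Y$, and let $S_{i+1}$ be the blow-up of $S_i\times_{S_{i-1}}S_i$ along the diagonal. Then $S_{i+1}\to S_i$ is a proper submersion whose fibres are the ordered $i$-fold blow-ups of $Y$. Each $S_i$ is simply connected, by induction, and $\mathrm{Aut}^0(Y)$ acts on the whole tower.

The surface $M$ is the fibre over a point $s\in S_j$ fixed by $\bar\tau$. Choose a smooth path $g_u$ from $1$ to $\bar\tau$ in $\mathrm{Aut}^0(Y)$. The maps $g_u$ exhibit $\tau$ as the monodromy of $S_{j+1}\to S_j$ along the loop $g_u(s)$. This loop is contractible, so $\tau$ is smoothly isotopic to the identity. By (1), the kernel has order exactly $p$. ∎

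## 5. Proof of Theorem C

Call $x\in H^2(X)$ *admissible* if $x\cdot F=1$ and $x\cdot C\ge0$ for all components $C$. On each fibre we then have $\sum m_C(x\cdot C)=1$. So $x$ has degree $1$ on a single component, which has multiplicity one, and degree $0$ on the others. We say that $x$ *selects* this component.

A smooth section meets each fibre once, transversely and positively, at a noncritical point. Its class is therefore admissible and selects the components that the section meets. If some fibre is not ordinary, both sets in (1) are empty. So assume that all fibres are ordinary.

**Lemma 6.** *Let $\sigma$ be a smooth section. Suppose $y\in H^2(X)$ has degree zero on every component and $\ell(y|_{X^\circ})=0$. Then $y=\pi^*\sigma^*y$.*

*Proof.* Subtracting $\pi^*\sigma^*y$, we may assume $\sigma^*y=0$. The restriction $y|_{X^\circ}$ is pulled back from $B^\circ$, and applying $\sigma^*$ shows that it is zero.

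By duality, $H^2(X,X^\circ)\cong H_{2k}(\pi^{-1}(D))$. This group is generated by the prime divisors of $X$ contained in $\pi^{-1}(D)$. So $y$ is the class of a divisor supported there. Lemma 1 gives $y\in\pi^*H^2(B)$, and $\sigma^*y=0$ then gives $y=0$. ∎

**Injectivity in (1).** Suppose $[\sigma']-[\sigma]\in\pi^*H^2(B)$. Then $\sigma$ and $\sigma'$ meet the same components. Let $f$ be the translation over $B^\circ$ carrying $\sigma$ to $\sigma'$. Lemma 5 gives
$$\mathrm{cl}(f)=\ell([\sigma']-[\sigma])=0.$$
So $\sigma'=\exp(v)\sigma$ over $B^\circ$. By Proposition 3(3), $v$ is regular on $B$. Then $\exp(uv)\sigma$, $0\le u\le1$, is the required isotopy.

**Surjectivity in (1).** Let $x$ be admissible. Choose a smooth complex line bundle $L$ with $c_1(L)=x$, and a connection on it. The $(0,1)$-part of the connection makes $L$ a holomorphic line bundle of degree one on each smooth fibre.

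These bundles have $h^0=1$ and $h^1=0$. Their spaces of holomorphic sections are the kernels of a smooth family of surjective elliptic operators, so they form a smooth line bundle $E$ over $B^\circ$. The evaluation map $\pi^*E\to L$ has one simple zero on each fibre. Its zero set is a smooth section $s$ over $B^\circ$, and
$$[s]=x|_{X^\circ}-\pi^*c_1(E). \tag{5.1}$$

We now modify $s$ so that it extends over $D$. For $b\in B$, choose a holomorphic section $\sigma_U$, on a small ball $U\ni b$, through the component of $X_b$ selected by $x$. The classes $x$ and $[\sigma_U]$ agree in $H^2(X_b)$. By proper base change, they agree in $H^2(X_U)$ after shrinking $U$. In particular, $\sigma_U$ meets the selected component of every fibre over $U$.

Choose a smooth isomorphism $L|_{X_U}\cong\mathcal O(\sigma_U)$. It carries the $(0,1)$-part of the connection to $\bar\partial+\eta_U$, for a smooth $(0,1)$-form $\eta_U$ on $X_U$. Abel's theorem on each smooth fibre gives
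$$s=\exp(v_U)\sigma_U\ \text{ over }U^\circ,\qquad v_U=h_U\xi,\qquad h_U(t)=\kappa\int_{X_t}\eta_U\wedge\omega_t, \tag{5.2}$$
where $\kappa=\pm1/(2\pi i)$ is a universal constant.

Cover $B$ by finitely many such balls. Over $(U\cap U')^\circ$ we have $\sigma_{U'}=\exp(v_U-v_{U'})\sigma_U$. By Proposition 3(3), $v_U-v_{U'}$ is regular on $U\cap U'$. Take a subordinate partition of unity $(\rho_U)$ and put $v=\sum\rho_Uv_U$ on $B^\circ$. Then
$$v_U-v=\sum_{U'}\rho_{U'}(v_U-v_{U'})$$
is regular on $U$. So $\exp(-v)s$ extends to a smooth section $\sigma$ over $B$, given on $U$ by $\exp(v_U-v)\sigma_U$.

This section meets the components selected by $x$, and it is isotopic to $s$ over $B^\circ$. By (5.1) and Lemma 6, $x-[\sigma]\in\pi^*H^2(B)$. This proves (1).

**Proof of (2).** Let $\mathcal N$ be the group displayed in (2). Define
$$\theta\colon\mathrm{MW}_0(\pi)\to\mathcal N,\qquad\theta(f)=(1-\pi^*\sigma_0^*)([f\sigma_0]-[\sigma_0]).$$
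By Lemma 5, $\ell(\theta(f)|_{X^\circ})=\mathrm{cl}(f)$. By Lemma 6, the map $y\mapsto\ell(y|_{X^\circ})$ is injective on $\mathcal N$. So $\theta$ is a homomorphism, and it is injective by Corollary 4.

For $y\in\mathcal N$, the class $[\sigma_0]+y$ is admissible. By (1), it equals $[\sigma]$ modulo $\pi^*H^2(B)$ for a section $\sigma$ meeting the same components as $\sigma_0$. By Lemma 2(2), $\sigma$ is locally of the form $\exp(w)\sigma_0$ with $w$ regular. These local translations agree on overlaps because they agree on $\sigma_0$. They glue to some $f\in\mathrm{Trans}_0(\pi)$, and $\theta(f)=y$.

Finally, a translation fixing the class $[\sigma_0]$ has $\mathrm{cl}(f)=0$ by Lemma 5. By Corollary 4 it is trivial in $\mathrm{MW}(\pi)$. ∎

## 6. Proof of Theorem D

**(1)** A holomorphic section is a divisor, which proves necessity.

Conversely, let $[\sigma]=c_1(L)$ with $L$ holomorphic. Run the construction of §5 with a connection compatible with the holomorphic structure. Then $\bar\partial\eta_U=0$. Since $\pi$ is proper, $\pi_*(\eta_U\wedge\Omega)$ is a $\bar\partial$-closed current of type $(k,0)$ on $U$. It is therefore a holomorphic $k$-form.

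Over $U^\circ$, this form is a nonzero constant multiple of $h_U\,dt_1\wedge\dots\wedge dt_k$. So $h_U$ extends holomorphically to $U$. By (5.2), $s$ itself extends to a holomorphic section over $B$, and it meets the components selected by $[\sigma]$. By (5.1) and Lemma 6, $[s]-[\sigma]\in\pi^*H^2(B)$. Theorem C(1) shows that $s$ and $\sigma$ are isotopic.

**(2)** Suppose $h^{2,0}(X)=h^{2,0}(B)$, and let $\sigma$ be a smooth section. Since $\pi^*$ is injective, $[\sigma]^{2,0}=\pi^*\beta$ for some $\beta\in H^{2,0}(B)$.

The local forms $\Omega$ of §2 have transition functions that are constant on fibres. So $K_X$ is the pullback of a holomorphic line bundle on $B$. The normal bundle of $\sigma$ is $\sigma^*\ker d\pi$. Hence
$$\pi_*([\sigma]^2)=\sigma^*[\sigma]=\sigma^*c_1(X)-c_1(B)$$
has type $(1,1)$. On the other hand, $\pi_*$ has bidegree $(-1,-1)$. So the $(2,0)$-part of this class is
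$$\pi_*\big(2\,\pi^*\beta\cup[\sigma]^{1,1}\big)=2\beta.$$
Thus $\beta=0$ and $[\sigma]$ has type $(1,1)$. Apply the Lefschetz $(1,1)$-theorem and part (1).

Conversely, suppose every smooth section is isotopic to a holomorphic one, and choose $\sigma_0$ holomorphic. The formula for $\theta$ shows that every element of $\mathcal N$ has type $(1,1)$. But $\mathcal N\otimes\mathbb C$ contains the kernel of the surjection $\sigma_0^*\colon H^{2,0}(X)\to H^{2,0}(B)$, because holomorphic 2-forms vanish on curves. So this kernel is zero.

**(3)** The hypothesis makes $c_1\colon\mathrm{Pic}(X)\to H^2(X)$ bijective. By (1), every smooth section is isotopic to a holomorphic one.

If holomorphic sections $\sigma,\sigma'$ are isotopic, then $\mathcal O(\sigma)\cong\mathcal O(\sigma')$. Linearly equivalent points on a smooth genus one curve coincide, so $\sigma=\sigma'$.

Finally, fix a holomorphic section $\sigma_0$ and let $f\in\mathrm{Trans}(\pi)$. Let $\sigma$ be the holomorphic section isotopic to $f\sigma_0$. The injectivity argument in §5 gives a regular field $v$ with $f\sigma_0=\exp(v)\sigma$. The diffeomorphism $\exp(-v)f$ lies in the class of $f$. Over $B^\circ$ it is translation by $\sigma-\sigma_0$, so it is holomorphic there, and hence everywhere by continuity. Uniqueness follows from uniqueness for sections. ∎

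**What remains open.** We have not decided whether exceptional classes on non-rational surfaces are smoothly isotopic to the identity. In dimension at least 3 with reducible fibres, we have computed the narrow group and the isotopy classes of sections, but have not determined which other sections come from globally defined translations.
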